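# Optimal mixing times for dyadic Bayesian CART, and its relaxation time for arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ročková proved that dyadic Bayesian CART mixes in roughly $n^3$ steps when the signal is strong and connected. We determine the exact order of the mixing time under weaker hypotheses. At full depth it lies between orders $n$ and $n\log n$, and for sparse signals it equals $(2+o(1))n$. We also sharpen their bounds for the twiggy and informed samplers. We then remove all assumptions on the data: for every data set, an explicit and efficiently computable quantity determines the relaxation times of Bayesian CART and Twiggy Bayesian CART up to polynomial factors. This yields the exponent of slow mixing for disconnected signals, the sharp signal threshold for the twiggy sampler, and polynomial mixing for every real-analytic regression function.

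## 1. Setting and previous results

### The posterior

We use the model of Kim and Ročková [1]. The data are $Y_i=f_0(i/n)+\varepsilon_i$ for $i\le n=2^{L_{\max}+1}$, with independent standard normal errors. Fix a depth $L\le L_{\max}$.

Let $V$ be the complete binary tree with root $o$ and levels $0,\dots,L-1$. It has $N=2^L-1$ nodes. Write $|v|$ for the level of $v$, and $V_v$ for the set consisting of $v$ and its descendants. For $u\in V_v$, the path $[v,u]$ is a *twig*. The paths $[v,u)$ and $(v,u]$ omit an endpoint.

A regression tree is identified with its set of internal nodes, an ancestor-closed set $T\subseteq V$. The null tree is $\varnothing$. With Haar wavelets $\psi_v$, put

$$z_v=n^{-1/2}\sum_i\psi_v(i/n)Y_i=\theta_v+\xi_v,\qquad \theta_v=\mathbb E z_v .$$

The $\xi_v$ are independent standard normal variables. With split probability $p=n^{-c}$ and the unit-information prior, the posterior of [1] is

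$$\pi(T)\propto w(T):=\prod_{v\in T}w_v,\qquad \log w_v=\frac{n z_v^2}{2(n+1)}-\lambda,\qquad e^\lambda=\frac{\sqrt{n+1}}{p(1-p)}. \tag{1}$$

Thus $w_v\ge e^{-\lambda}$, and $0\le\lambda-(c+\frac12)\log n=O(n^{-c}+n^{-1})$.

### The samplers

As in [1], all chains are Metropolis–Hastings chains that hold with probability $1/2$. The proposal kernel $Q$ chooses GROW or PRUNE with equal probability, except that it always grows at $\varnothing$ and always prunes at $V$.

- **Bayesian CART.** GROW splits a uniformly chosen one of the $|T|+1$ terminal nodes. The proposal is void if that node has level $L$. PRUNE removes a uniformly chosen leaf of the set $T$.
- **Twiggy Bayesian CART**, with fixed $D>1$. GROW picks a non-full level $l$ with probability proportional to $D^{-l}$. It then picks a uniform node of that level outside $T$ and adds the twig leading to it. PRUNE picks uniformly a node $y\in T$ for which $T\cap V_y$ is a twig, and removes that twig.
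- **Informed versions.** These use the same moves. A move with posterior ratio $\rho$ gets proposal weight $\rho\wedge n^{A^2\log n/8}$ in GROW and $1\vee\rho\wedge n^{c-3/2}$ in PRUNE. Here $A$ is the signal constant introduced below.

Write $\tau_\epsilon$ for the worst-start total variation mixing time, $\tau=\tau_{1/4}$, and $t_{\rm rel}$ for the inverse spectral gap.

We say that the signal has *support* $\mathcal B\neq\varnothing$ if $\theta_v=0$ exactly for $v\notin\mathcal B$. Then $T^*$ denotes the smallest tree containing $\mathcal B$, $s=|T^*|$, and $h$ is the largest level in $T^*$. The signal is *connected* if $\mathcal B=T^*$.

### Previous results

Kim and Ročková assume $c>5/2$ and $A\log n<|\theta_v|<C\sqrt n$ on $\mathcal B$, with $A$ sufficiently large. The table compares their high-probability bounds, numbered as in the arXiv version, with ours.

| Sampler and signal | Bound in [1] | This paper |
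|---|---|---|
| CART, connected | $O(4^Ln(s+\log n))$ (Thm 3) | $\Theta(2^L+sL)$ |
| Twiggy | $O((4D)^Ln(s+\log n))$ for $s\lesssim\log^2n$ (Thm 4) | $O(2^L+(2D)^h\log(s+1))$ for all $s$ |
| Informed | $O(2^Ln/\log^2n)$ for $c>3$ (Thm 5) | $\Theta(2^L)$ |
| CART, one signal at level $L-1$ | at least $n^{(c-3/2)L-O(1)}$ (Thm 2) | $n^{(c+1/2)L+O(1)}$ |

For $c\ge4$ and $D\le e$, a remark in [1] replaces the factor $s+\log n$ by $1/\log^2n$.

Chang and Zhou [2] later proved general bounds for unimodal discrete targets, listing dyadic CART among their examples. Their random-walk bound is $O(M\log(1/\pi_{\min}))$, where $M$ is the largest neighbourhood size. For connected signals this expression is at least of order $4^L\log n$. For a different informed proposal they obtain $O(\log(1/\pi_{\min}))$, with a further gain depending on the proposal threshold. Their results beyond unimodality require a warm start. The papers [3, 4] concern multivariate trees and ensembles, which we do not treat.

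## 2. New results

Fix $\alpha\in(0,1]$. In Section 3 we define an event $\mathcal G$, depending only on the noise, with probability at least $1-3n^{-\alpha}$. Asymptotic statements are uniform on $\mathcal G$. Constants may depend on fixed parameters such as $c,\alpha,A,D,\epsilon$. Put

$$A_c=\sqrt{(2c+1)/\log2}.$$

**Theorem 1 (sharp rates).** Let $n,L\to\infty$ and fix $\epsilon\in(0,1)$. On $\mathcal G$ the following hold.

**(a)** Suppose $c>\frac32+\alpha$, the signal is connected, and $|\theta_v|\ge K\sqrt{\log n}$ on $\mathcal B$ for some $K>2+\sqrt{2c+5}$. Then Bayesian CART satisfies
$$\tau_\epsilon=\Theta(2^L+sL).$$
If $sL=o(2^L)$, there is cutoff: $\tau_\epsilon=(4+o(1))2^L$. From the null tree, $O(sL)$ steps suffice.

**(b)** Suppose $c>\frac32+\alpha+\log_2D$ and $|\theta_v|\ge A\log n$ on $\mathcal B$ for some $A>A_c$. For every support $\mathcal B$, Twiggy Bayesian CART satisfies
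$$2^L+\frac{(2D)^h}{s^{1+\log_2D}}\ \lesssim\ \tau_\epsilon\ \lesssim\ 2^L+(2D)^h\log(s+1).$$

**(c)** Suppose $\alpha=1$, $c>\frac52$, and the signal strength is as in (b). The informed twiggy sampler satisfies
$$2^{L-2}\le\tau_\epsilon\le(4+o(1))2^L.$$
So does informed Bayesian CART if the signal is connected.

Taking $\alpha=1$ covers the hypotheses of Theorems 3–5 of [1], reading the logarithm in their condition $c>5/2+\log D$ in base 2. No upper bound on the coefficients is needed.

The next theorem allows **arbitrary positive weights** $w_v$. It therefore covers every data set and every Galton–Watson prior with split probabilities in $(0,1)$.

Let $\mathcal M$ be the set of allowed moves, either all single nodes or all twigs. Let $\Omega_v$ be the family of subsets of $V_v$ that are ancestor-closed within $V_v$. For $T\in\Omega_v$, let $\partial T$ be the set of topmost nodes of $V_v\setminus T$, so that $\partial\varnothing=\{v\}$. Define

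$$Z_v(S)=\sum_{T\in\Omega_v,\ T\subseteq S}w(T),\qquad Z_v=Z_v(V),\qquad W_{v,y}(S)=\sum_{T\in\Omega_v,\ T\subseteq S,\ y\in\partial T}w(T).$$

For $S\in\Omega_v\setminus\{V_v\}$ put

$$\delta_v(S)=1-\frac{Z_v(S)}{Z_v},\qquad \operatorname{cap}_v(S)=\max_{[y,u]\in\mathcal M,\ y\in V_v,\ u\notin S}W_{v,y}(S)\,\bigl(1\wedge w([y,u])\bigr).$$

These measure the mass of the trees that leave $S$, and the best single way to leave $S$. The *barrier* is

$$\Gamma=\max_{v\in V}\ \max_{S\in\Omega_v\setminus\{V_v\}}\frac{\delta_v(S)}{\operatorname{cap}_v(S)}.$$

**Theorem 2 (all data).** Consider a lazy Metropolis–Hastings chain for $\pi\propto w$ whose moves add or remove a member of $\mathcal M$. Suppose each possible move has proposal probability at least $Q_{\min}$. Then

$$\frac{\Gamma}{NL}\ \le\ t_{\rm rel}\ \le\ \frac{4N\,\Gamma}{Q_{\min}}.$$

The same inequalities hold for a number $\widehat\Gamma\le\Gamma$ computable in $O(N^2L)$ arithmetic operations.

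From the definitions of the uninformed samplers,

$$Q_{\min}^{-1}\le2^{L+1}\le n\quad\text{(CART)},\qquad Q_{\min}^{-1}\le\frac{2D}{D-1}(2D)^L\quad\text{(Twiggy)}. \tag{2}$$

So each has polynomial relaxation time **if and only if** its barrier is polynomial. Unlike Cheeger's inequality, Theorem 2 loses no square.

**Theorem 3 (consequences).** Consider the posterior (1).

**(a) A universal bound.** For every $c>0$ and every $Y$, Bayesian CART satisfies
$$t_{\rm rel}\le(2+o(1))\,n^{(c+1/2)L+2}=e^{O(\log^2n)}.$$

In the remaining parts assume $c>\frac12+\alpha$ and $\max_v|\theta_v|=O(\sqrt n)$. The conclusions hold on $\mathcal G$ for large $n$.

**(b) The exponent for disconnected signals.** Suppose $|\theta_v|\ge A\log n$ on the support $\mathcal B$, with $A>A_c$. Let
$$g=\max_{v\in T^*}\ \min_{u\in\mathcal B\cap V_v}(|u|-|v|).$$
Then Bayesian CART satisfies $\bigl|\log_n\tau-(c+\frac12)g\bigr|\le7$. It therefore mixes in polynomial time exactly when $g$ is bounded.

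**(c) The threshold for twigs.** Under the hypothesis of (b), Twiggy Bayesian CART mixes in polynomial time. Conversely, let $0<A<A_c$ and $L=L_{\max}$. There is a signal with $s=O(\log n)$ and $\theta_v=A\log n$ on $\mathcal B$ for which every lazy Metropolis–Hastings chain with twig moves has
$$\tau\ge\exp\{\tfrac12(A_c^2-A^2-o(1))\log^2n\}.$$

**(d) No signal gap.** Put $M_v=\max_{u\in V_v}|\theta_u|$. Suppose that, for a fixed integer $r\ge1$,
$$M_u\le M_v/2\quad\text{whenever }u\in V_v\text{ and }|u|=|v|+r. \tag{3}$$
Then both uninformed samplers mix in polynomial time. Condition (3) holds for every fixed $f_0$ that is real-analytic on a neighbourhood of $[0,1]$.

**Methods and credit.** We use flows as in Sinclair [6], and a martingale decomposition of variance on a tree as in [7]. The branching-process form of tree posteriors is known; see [5]. It also permits exact sampling in this model, so our results concern the samplers rather than the complexity of sampling. Merging construction schedules of subtrees resembles Liu's tree pebbling [8]. Theorem 3(a) is analogous to the cutwidth bound of [9]. The main new ingredient is the random construction order in Section 5.

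## 3. Preliminaries

For $T\ne T'$, the transition matrix satisfies

$$\pi(T)P(T,T')=\tfrac12\min\{\pi(T)Q(T,T'),\ \pi(T')Q(T',T)\}. \tag{4}$$

Let $\mathcal G$ be the event that

$$\max_v|\xi_v|\le2\sqrt{\log n},\qquad \sum_ve^{\xi_v^2/2}\le n^{1+\alpha}\sqrt{\log n},\qquad \max_u\sum_{v\in[o,u]}\xi_v^2\le10\log n. \tag{5}$$

The first condition fails with probability at most $2Nn^{-2}\le1/n$. Next,
$$\mathbb E\bigl[e^{\xi_v^2/2};\ |\xi_v|\le2\sqrt{\log n}\bigr]\le2\sqrt{\log n}.$$
By Markov's inequality, the first condition holds and the second fails with probability at most $n^{-\alpha}$. Since $\mathbb Ee^{\xi_v^2/4}=\sqrt2$, the third fails with probability at most $N2^{L/2}n^{-5/2}\le1/n$. Hence $\mathbb P(\mathcal G)\ge1-3n^{-\alpha}$.

On $\mathcal G$,

$$\sum_{v\notin\mathcal B}w_v\le\eta:=n^{1/2+\alpha-c}\sqrt{\log n}. \tag{6}$$

So the subsets of $V\setminus\mathcal B$ have total weight at most $e^\eta$. If $\eta\le1$, the nonempty ones have total weight at most $2\eta$.

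Also $\lambda L\le(\frac12A_c^2+o(1))\log^2n$. Suppose $|\theta_v|\ge A\log n$ on $\mathcal B$ with $A>A_c$. Then (1) and (5) give a constant $\kappa>0$ such that, for large $n$,

$$w(H)\ge e^{\kappa\log^2n}\quad\text{for every twig }H\text{ meeting }\mathcal B. \tag{7}$$

## 4. Proof of Theorem 1

### 4.1 Reduction to an absorbing chain

Call a move *good* if it adds a twig meeting $\mathcal B$ or removes a twig disjoint from $\mathcal B$. Call all other moves *bad*. The *censored chain* follows the same rules as the original chain but rejects bad moves. It is absorbed at $T^*$.

Let $w_*$ be the least weight of an allowed twig meeting $\mathcal B$. In (a), the choice of $K$ gives $w_*\ge n^{2+\kappa}$ for some $\kappa>0$. In (b) and (c), we have (7).

By (4) and (6), the probability of a bad move in any one step is at most $2\eta+N/w_*$. The two chains can therefore be coupled to agree with probability $1-o(1)$:

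- for $O(n\log n)$ steps in (a) and (c);
- for $O(n^{1+\log_2D}\log n)$ steps in (b).

All times considered below lie in these ranges. In (a) and (b), every good move has posterior ratio at least $Q_{\min}^{-1}$, so it is accepted whenever proposed.

Suppose the censored chain is absorbed by time $t$ with probability at least $1-\epsilon'$ from every start. Then $P^t(T,T^*)\ge1-\epsilon'-o(1)$ for all $T$. By stationarity, the same bound holds for $\pi(T^*)$. The total variation distance at time $t$ is thus at most $\epsilon'+o(1)$.

We prove such bounds for every fixed $\epsilon'>0$, so $\pi(T^*)\to1$. Consequently, $\tau_\epsilon>t$ whenever, from some start, absorption by time $t$ has probability at most $(1-\epsilon)/2$.

One lower bound applies to all the chains. A move changes at most one of the $2^{L-1}$ nodes on the last level. So one of $\varnothing$ and $V$ is at least $2^{L-2}$ moves from $T^*$, and

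$$\tau_\epsilon\ge2^{L-2}. \tag{8}$$

### 4.2 Removing excess nodes

**Lemma 4.** Start the censored chain anywhere in case (a), or at a tree containing $T^*$ in case (b). With probability at least $1-\epsilon'$, it reaches a tree contained in $T^*$ within $4\cdot2^L+O_{\epsilon'}(2^{L/2}+sL)$ steps.

*Proof.* The set $T\setminus T^*$ can only shrink. Put $F=\sum_{v\in T\setminus T^*}2^{|v|}$, so that $1+F\le4^L$.

Every node of $T\setminus T^*$ is a leaf of $T$, or an ancestor of one, outside $T^*$. Also $\sum_{v\in[o,u]}2^{|v|}\le2\cdot2^{|u|}$. Hence the leaves $u$ of $T$ outside $T^*$ satisfy $\sum_u2^{|u|}\ge F/2$.

Suppose $F\ge1$ and PRUNE is proposed with $k$ candidates. Each such leaf is a candidate, and removing it lowers $\log(1+F)$ by at least $2^{|u|}/(1+F)$. The expected decrease of $\log(1+F)$ is therefore at least $1/(4k)$. A proposal is rejected only if its candidate lies in $T^*$, which has probability at most $s/k$.

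It follows that
$$\#\{\text{rejected PRUNE proposals}\}+4s\log(1+F)$$
is a supermartingale until $F=0$. The expected number of these rejections is at most $4sL\log4$.

At most $N$ PRUNE proposals are accepted. Until $F=0$, each step proposes PRUNE with probability at least $1/4$. Markov's inequality for the rejections and Chebyshev's inequality for a binomial variable finish the proof. ∎

### 4.3 Part (a)

Once $T\subseteq T^*$, put $G=\sum_{v\in T^*\setminus T}4^{L-1-|v|}$, so that $1+G\le4^L$. Since $\sum_{v\in V_u}4^{-|v|}\le2\cdot4^{-|u|}$, the nodes of $\partial T\cap T^*$ contribute at least $G/2$ to $G$.

If $T\neq T^*$, each of these nodes is added with probability at least $1/(4s)$. So $\log(1+G)$ decreases in expectation by at least $1/(16s)$ per step. Absorption takes expected time at most $16sL\log4$. With Lemma 4, this proves all the upper bounds, including the one from the null tree.

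Starting from $V$, absorption requires $N-s$ prunes. After the first prune, each step prunes with probability at most $1/4$. If $s=o(2^L)$, the law of large numbers gives $\tau_\epsilon\ge(4-o(1))2^L$.

By (8), it remains to show $\tau_\epsilon\gtrsim sL$ when $sL\ge2^L$. The tree $T^*$ has at least $m=\lceil s/L\rceil$ leaves. Delete $m$ of them and start there.

The censored chain always has at least $s/2$ nodes. When $k$ leaves are missing, it adds one with probability at most $k/(2s)$. The absorption time therefore dominates a sum of independent geometric variables with mean at least $2s\log m$ and variance at most $\sum_k(2s/k)^2\le7s^2$. Since $\log m\ge L\log2-2\log L$, this sum exceeds $sL$ with probability $1-o(1)$.

### 4.4 Part (b)

The censored chain never loses a signal node. Each missing signal node is added with probability at least $\frac14(1-D^{-1})(2D)^{-h}$ per step. By a union bound, $T\supseteq T^*$ after $O((2D)^h\log(s+1))$ steps with probability at least $1-\epsilon'$. Now apply Lemma 4.

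The term $sL$ is $O(2^L+(2D)^h)$. To see this, use $s<2^{h+1}$ and treat $h<L/2$ and $h\ge L/2$ separately. This proves the upper bound.

For the lower bound, start at $\varnothing$. At most $s$ GROW moves are ever accepted, so each level always contains at most $s$ nodes of $T$. The first non-full level $\ell$ thus satisfies $2^\ell\le2s$. Every non-full level $l$ has at least
$$\max(1,2^l-s)\ge2^l/(s+1)$$
missing nodes.

Fix $u\in T^*$ at level $h$. It is added only if GROW targets a node of $V_u$. While $u$ is missing, this has probability at most
$$\sum_{l\ge h}D^{\ell-l}\,2^{l-h}\,\frac{s+1}{2^l}=O\bigl(s^{1+\log_2D}(2D)^{-h}\bigr)$$
per step. A union bound over time and (8) give the lower bound.

### 4.5 Part (c)

Suppose $T\not\supseteq T^*$. Some good GROW move exists, and its proposal weight is at least 1. The bad GROW moves have total weight at most $2\eta$. So a GROW proposal is good with probability $1-o(1)$. A good proposal is accepted by (7), because its reverse has proposal probability at least $1/(2Nn^{c-3/2})$.

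Suppose $T\supsetneq T^*$. By (5), each node outside $\mathcal B$ has weight at most $n^{3/2-c}$. Good PRUNE moves therefore have proposal weight $n^{c-3/2}$, and at least one exists. There are at most $s$ bad PRUNE moves, each of weight 1. So a PRUNE proposal is good with probability $1-o(1)$.

Let a good PRUNE move remove $H$ and lead to $T'$. All GROW moves from $T'$ are bad, so
$$\frac{\pi(T')}{\pi(T)}Q(T',T)\ge\frac1{w(H)}\cdot\frac{w(H)}{4\eta}\ge1.$$
The move is therefore accepted.

Absorption requires at most $s$ good GROW moves, followed by at most $N-s$ good PRUNE moves. Each step makes the required kind of move with probability at least $\frac14-o(1)$. The law of large numbers and (8) complete the proof. ∎

## 5. Proof of Theorem 2

Let $\pi_v=w/Z_v$ on $\Omega_v$, and define

$$\mathcal E_v(f)=\sum_{\{T,T'\}}\min\{\pi_v(T),\pi_v(T')\}\,(f(T)-f(T'))^2.$$

The sum runs over unordered pairs in $\Omega_v$ that differ by one allowed move. Put $R=\sup_f\operatorname{Var}_\pi(f)/\mathcal E_o(f)$, over nonconstant $f$. By (4), $2R\le t_{\rm rel}\le2R/Q_{\min}$. It suffices to prove

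$$\frac{\Gamma}{2NL}\le R\le2N\widehat\Gamma \tag{9}$$

for a computable $\widehat\Gamma\le\Gamma$.

We use the recursion
$$Z_x(S)=1+\mathbf 1_{\{x\in S\}}\,w_x\prod_{x'\text{ child of }x}Z_{x'}(S).$$
Put $q_x(S)=1-1/Z_x(S)$ and $q_x=q_x(V)$. Induction on the height gives the following property.

**Branching property.** Open each node $y$ independently with probability $q_y(S)$. Then the cluster $\{u\in V_x:\text{all of }[x,u]\text{ is open}\}$ has law $w(T)\mathbf 1_{\{T\subseteq S\}}/Z_x(S)$.

Write $\bar x$ for the sibling of $x$. For $S\in\Omega_v$ and $y\in S\cup\partial S$, decomposing a tree along the path to $y$ gives

$$W_{v,y}(S)=w([v,y))\prod_{x\in(v,y]}Z_{\bar x}(S). \tag{10}$$

Finally, let $A_v$ be the event that $T$ contains all strict ancestors of $v$. Given $A_v$ and $T\setminus V_v$, the set $T\cap V_v$ has law $\pi_v$.

### 5.1 The lower bound

Every tree has at most $N$ neighbours. Testing with the indicator of a tree of probability at most $1/2$ gives $R\ge1/(2N)$. This settles the case $\Gamma\le1$.

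Suppose $\Gamma>1$ is attained at $(v,S)$. Then $\operatorname{cap}_v(S)<1$. Let $f(T)=\mathbf 1_{\{T\cap V_v\not\subseteq S\}}$. Since $Z_v(S)\ge1$,
$$\operatorname{Var}_\pi f\ge\pi(A_v)\,\delta_v(S)(1-\delta_v(S))\ge\pi(A_v)\,\delta_v(S)/Z_v.$$

Adding a twig $[y,u]$ can change $f$ only if $u\in V_v\setminus S$. We claim that each such twig contributes at most $\pi(A_v)\operatorname{cap}_v(S)/Z_v$ to $\mathcal E_o(f)$.

If $y\in V_v$, this follows from the definition of $\operatorname{cap}_v$. If $y$ is a strict ancestor of $v$, the contribution is at most
$$\sum_{T:\,y\in\partial T}\pi(T\cup[y,u])\le\pi(v\in\partial T)\,w([v,u])=\frac{\pi(A_v)}{Z_v}\,w([v,u]).$$
In this case $[v,u]\in\mathcal M$ and $W_{v,v}(S)=1$. So $1\wedge w([v,u])\le\operatorname{cap}_v(S)<1$, which forces $w([v,u])\le\operatorname{cap}_v(S)$.

There are at most $NL$ twigs, so $R\ge\Gamma/(NL)$.

### 5.2 A greedy decomposition into twigs

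Fix $v$. We construct $\varnothing=S_0\subset S_1\subset\dots\subset S_J=V_v$ in $\Omega_v$.

Given $S_{j-1}\ne V_v$, choose $[y,u]$ attaining $\operatorname{cap}_v(S_{j-1})$. Let $x_j$ be its first node outside $S_{j-1}$. The capacity is positive, so $x_j\in\partial S_{j-1}$.

For single-node moves, set $u_j=x_j$. For twig moves, choose $u_j\in V_{x_j}$ maximizing $w([x_j,u_j])$. Put
$$H_j=[x_j,u_j],\qquad S_j=S_{j-1}\cup H_j,\qquad W_j=W_{v,x_j}(S_{j-1}),\qquad \delta_j=\delta_v(S_{j-1}).$$

Let $\widehat\Gamma$ be the maximum of $\delta_j/\operatorname{cap}_v(S_{j-1})$ over all $v$ and $j$. Clearly $\widehat\Gamma\le\Gamma$. By the recursion and (10), one stage costs $O(|V_v|L)$ operations. The total cost is $O(L\sum_v|V_v|^2)=O(N^2L)$.

The choice of $u_j$ gives

$$w([x_j,b])\le w(H_j)\ \ \text{for }b\in H_j,\qquad w([a,u_j])\ge1\ \ \text{for }a\in H_j\setminus\{x_j\}. \tag{11}$$

We also claim that

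$$\delta_j\le\widehat\Gamma\,W_j\,(1\wedge w(H_j)). \tag{12}$$

First, $W_j\ge W_{v,y}(S_{j-1})\,w([y,x_j))$. Hence
$$W_jw(H_j)\ge\operatorname{cap}_v(S_{j-1})\ge\delta_j/\widehat\Gamma.$$

It remains to show $W_j\ge\delta_j/\widehat\Gamma$. For $j=1$, use $W_1=1\ge\operatorname{cap}_v(\varnothing)$. For $j>1$, the parent of $x_j$ lies in some $H_i$ with $i<j$. Adding $H_i$ maps the trees counted by $W_i$ injectively to trees counted by $W_j$. Therefore
$$W_j\ge W_iw(H_i)\ge\delta_i/\widehat\Gamma\ge\delta_j/\widehat\Gamma,$$
which proves (12).

### 5.3 A random construction order

**Lemma 5.** There is a random increasing sequence of allowed moves from $\varnothing$ to a tree with law $\pi_v$ such that each transition $T\to T'$ is used with probability
$$\varphi(T,T')\le\widehat\Gamma\min\{w(T),w(T')\}.$$

*Proof.* **Activation times.** Since $q_x(S_j)$ is nondecreasing in $j$, we can take independent variables $\sigma_x\in\{1,\dots,J,\infty\}$, for $x\in V_v$, with
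$$\mathbb P(\sigma_x\le j)=q_x(S_j).$$
Almost surely, $\sigma_x\ge j$ for $x\in H_j$. Also, $\sigma_x=j$ is possible only if $H_j$ meets $V_x$.

For $u\in V_x$ define
$$t_x(u)=\max_{a\in[x,u]}\sigma_a,\qquad T_x(j)=\{u\in V_x:t_x(u)\le j\}.$$
By the branching property, $T_x(j)$ has law $w(T)\mathbf 1_{\{T\subseteq S_j\}}/Z_x(S_j)$. In particular, $T_v(J)$ has law $\pi_v$.

**Ordering the nodes.** We list the nodes of $T_x(J)$ recursively. If $\sigma_x=\infty$, the list is empty. Otherwise list $x$ first. Then merge the lists of its children $x'$ by increasing key $t_{x'}$, preserving the order within each list.

The resulting list is sorted by $t_x$, because $t_x=\max(\sigma_x,t_{x'})$ on $V_{x'}$. So the recursion is well defined. Keys from different children never tie, since a twig $H_j$ cannot meet two sibling subtrees.

Consider the list for $v$. If $a$ is listed, the set of nodes preceding it is exactly
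$$[v,a)\ \cup\bigcup_{x\in(v,a]}T_{\bar x}\bigl(t_x(a)\bigr).$$

Let $a\in H_j$. Condition on the variables $\sigma$ on $[v,a)\cup V_a$, and suppose $a$ is listed. The indices $t_x(a)$ are then fixed and at least $j$. The side trees are independent and have the laws given above. As $Z_{\bar x}(S_t)$ is nondecreasing in $t$, (10) shows that the conditional probability that the preceding set equals $T$ is at most

$$\frac{w(T)}{W_{v,a}(S_j)}\le\frac{w(T)}{W_j\,w([x_j,a))}. \tag{13}$$

**Grouping nodes into moves.** Call $a\in H_j\setminus\{x_j\}$ *attached* if $\sigma_a=j$. If its parent is listed, then $a$ immediately follows it.

Indeed, $V_{\bar a}$ is disjoint from $S_j$, so all keys there exceed $j$. Thus $a$ is second in its parent's list. In every later merge, $a$ and its parent have the same key, so they remain adjacent.

Cut the list before each node that is not attached. This splits it into blocks, each a twig $[a,b]$ inside some $H_j$. Add these blocks in order. For single-node moves every block is a singleton, so the moves are allowed in both cases.

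**Bounding the flow.** Fix $[a,b]\subseteq H_j$, a tree $T$ with $a\in\partial T$, and $T'=T\cup[a,b]$.

For $[a,b]$ to be a block, all nodes of $(a,b]$ must be attached. The successor of $b$ in $H_j$, if there is one, must not be attached. This event depends only on $V_a\setminus\{a\}$. Since $S_j\cap V_a=[a,u_j]$, its probability is
$$\rho=\mathbb P\bigl(T_a(j)=[a,b]\mid\sigma_a=j\bigr)=\frac{w([a,b])}{\sum_{b'\in[a,u_j]}w([a,b'])}.$$

In addition, $x_j$ must be listed. This event depends only on $[v,x_j]$ and has probability $\pi_v(x_j\in T)\le\delta_j$.

*Case $a=x_j$.* By (11),
$$\rho\le\frac{w([a,b])}{w(H_j)}\le\frac{1\wedge w([a,b])}{1\wedge w(H_j)}.$$
Independence, (13) and (12) give
$$\varphi(T,T')\le\frac{\delta_j\,\rho\,w(T)}{W_j}\le\widehat\Gamma\,w(T)\,\bigl(1\wedge w([a,b])\bigr).$$

*Case $a\ne x_j$.* We also need $\sigma_a>j$. This is independent of the other two events and has probability $1/Z_a(S_j)\le1/w([a,u_j])$. Hence
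$$\varphi(T,T')\le\frac{\delta_j\,\rho\,w(T)}{W_j\,w([x_j,a))\,w([a,u_j])}=\frac{\delta_j\,\rho\,w(T)}{W_j\,w(H_j)}\le\widehat\Gamma\,w(T)\,\rho.$$
By (11), the denominator of $\rho$ is at least 1. So $\rho\le1\wedge w([a,b])$, as required. ∎

### 5.4 The upper bound

The sequence in Lemma 5 has expected length at most $q_v|V_v|$. Telescoping and Cauchy–Schwarz give, for every function $f$ on $\Omega_v$,
$$(\pi_vf-f(\varnothing))^2\le q_v|V_v|\sum_{T\to T'}\varphi(T,T')(f(T')-f(T))^2\le q_v|V_v|\,\widehat\Gamma Z_v\,\mathcal E_v(f).$$
Since $1-q_v=1/Z_v$, this reads

$$\frac{1-q_v}{q_v}\,(\pi_vf-f(\varnothing))^2\le|V_v|\,\widehat\Gamma\,\mathcal E_v(f). \tag{14}$$

Now let $f$ be a function on $\Omega_o$. Generate $T\sim\pi$ by the branching property, revealing the nodes in breadth-first order. Consider the Doob martingale of $f(T)$.

Fix $v$, let $U=T\setminus V_v$, and on $A_v$ write $f_U(\cdot)=f(U\cup\cdot)$. The increment at $v$ vanishes outside $A_v$. On $A_v$, let $\Delta$ be the conditional expectation of $\pi_vf_U-f_U(\varnothing)$ given the past. The increment is $-\Delta$ if $v$ is closed, and $\Delta(1-q_v)/q_v$ if $v$ is open. Its conditional variance is $\Delta^2(1-q_v)/q_v$.

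By orthogonality of the increments, Jensen's inequality and (14),
$$\operatorname{Var}_\pi f\le\widehat\Gamma\sum_v|V_v|\ \mathbb E\bigl[\mathbf 1_{A_v}\mathcal E_v(f_U)\bigr].$$

The expectation on the right is exactly the part of $\mathcal E_o(f)$ coming from twigs contained in $V_v$. A twig with top node $y$ is therefore counted with total coefficient $\sum_{v\in[o,y]}|V_v|\le2N$. This proves (9) and Theorem 2. ∎

## 6. Proof of Theorem 3

### Part (a)

For $u\in\partial S$,
$$\operatorname{cap}_v(S)\ge w([v,u))(1\wedge w_u)\ge e^{-\lambda L}.$$
So $\Gamma\le e^{\lambda L}=(1+o(1))n^{(c+1/2)L}$. Apply Theorem 2 and (2).

### Two estimates for the remaining parts

For a lazy irreducible reversible chain,
$$(t_{\rm rel}-1)\log2\le\tau\le\lceil t_{\rm rel}\log(4/\pi_{\min})\rceil$$
by [10, Theorems 12.4 and 12.5]. Here $\tau\ge1$, so $\tau\ge t_{\rm rel}/3$. Also
$$\log(1/\pi_{\min})\le N\log2+\sum_v|\log w_v|=O(n^2).$$
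Theorem 2 therefore gives

$$\frac{\Gamma}{3NL}\le\tau\le O(n^3\,\Gamma/Q_{\min}). \tag{15}$$

Next, suppose $\mathcal A\subseteq V$ satisfies $\sum_{u\notin\mathcal A}w_u\le1$. Then

$$\delta_v(S)\le eN\operatorname{cap}_v(S)\qquad\text{whenever }\mathcal A\cap V_v\subseteq S\neq V_v. \tag{16}$$

Indeed, a tree $T\not\subseteq S$ consists of $T\cap S$, a node $u\in\partial S\cap\partial(T\cap S)$, and a subset of $V\setminus\mathcal A$. These subsets have total weight at most $e$. Hence
$$\delta_v(S)\le Z_v-Z_v(S)\le e\sum_{u\in\partial S}W_{v,u}(S)\,w_u.$$
Each $w_u$ in this sum is at most 1, which proves (16).

From now on $\eta=o(1)$, because $c>\frac12+\alpha$.

### Upper bounds in (b) and (c)

Apply (16) with $\mathcal A=T^*$. It remains to consider sets $S$ with $T^*\cap V_v\not\subseteq S$.

Let $U$ be the union of the paths $[v,u]$ over $u\in\mathcal B\cap S$. It is a disjoint union of twigs ending in $\mathcal B$, so $w(U)\ge1$ by (7). Since $U\subseteq S\cap T^*$, there is a node $x\in\partial U\cap T^*$. Let $u$ be a nearest signal node in $V_x$. Then $u\notin S$, because otherwise $x\in U$.

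For twig moves, adding $[x,u]$ to $U$ shows that $\operatorname{cap}_v(S)\ge1$. Thus $\Gamma\le eN$.

For single-node moves, let $y$ be the first node of $[x,u]$ outside $S$. The path $[x,u)$ has at most $g$ nodes, and $w_u\ge1$. Hence
$$\operatorname{cap}_v(S)\ge w(U)\,w([x,y))\,(1\wedge w_y)\ge e^{-g\lambda}.$$
Thus $\Gamma\le\max(eN,e^{g\lambda})$. Both upper bounds now follow from (15) and (2).

### Lower bound in (b)

We may assume $g\ge1$. Take $v$ attaining $g$, and let $S$ consist of the first $g-1$ levels of $V_v$. Neither $S$ nor $\partial S$ meets $\mathcal B$.

We have $Z_v(S)\le e^\eta$, while $Z_v\to\infty$ by (7). So $\delta_v(S)\ge\frac12$. For $u\in\partial S$, the path $[v,u]$ has $g$ nodes. By (5) and (6),
$$W_{v,u}(S)\,w_u\le e^\eta w([v,u])\le e^\eta n^5e^{-g\lambda}.$$
Therefore $\Gamma\ge n^{(c+1/2)g-5}/3$ for large $n$. Apply (15).

### Lower bound in (c)

Fix an integer $k$ with $2^kA^2>A_c^2$. Let $\mathcal B$ be the $2^k$ last-level descendants of one node at level $L-1-k$. Set $\theta_u=A\log n$ on $\mathcal B$ and zero elsewhere. Then $s\le L+2^{k+1}$, and
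$$\log w(T^*)\ge\tfrac12(2^kA^2-A_c^2-o(1))\log^2n\to\infty.$$

Take $v=o$, and let $S$ consist of all levels but the last. Then $Z_o(S)\le e^\eta$, so $\delta_o(S)\ge\frac12$.

A twig leaving $S$ ends at a last-level node $u$. The path $[o,u]$ has $L$ nodes and contains at most one signal node. By (5),
$$\operatorname{cap}_o(S)\le e^\eta\max_{|u|=L-1}w([o,u])\le\exp\Bigl\{\eta-\lambda L+\tfrac12\bigl(A\log n+\sqrt{10\log n}\bigr)^2\Bigr\}.$$
Since $\lambda L=(\frac12A_c^2+o(1))\log^2n$, the claim follows from the lower bound in (15). That bound does not depend on the proposal probabilities.

### Part (d): polynomial mixing under (3)

Choose $\gamma>0$ with $2\gamma+\gamma^2/2<c-\frac12-\alpha$. The set
$$\mathcal A=\{x:M_x>\gamma\sqrt{\log n}\}$$
is ancestor-closed. By (5),
$$\sum_{u\notin\mathcal A}w_u\le\eta\,n^{2\gamma+\gamma^2/2}=o(1),$$
so (16) applies.

Call $u$ *strong* if $|\theta_u|>K\sqrt{\log n}$. Choose the constant $K>\gamma$ so large that strong nodes have $w_u\ge e^{2r\lambda}$ on $\mathcal G$. Fix an integer $k\ge1$ with $2^k\gamma\ge K$.

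Suppose $x$ has a descendant in $\mathcal A$ at distance at least $kr$. Then (3) gives $M_x>K\sqrt{\log n}$. By (3) again, this maximum is attained at distance less than $r$ from $x$. So there is a strong node $b(x)\in V_x$ with $|b(x)|<|x|+r$.

Now let $\mathcal A\cap V_v\not\subseteq S$. Choose $u\in(\mathcal A\cap V_v)\setminus S$ of least level, and put $d=|u|-|v|$. Let $m$ be the number of integers $i\ge0$ with $(i+k)r\le d$. Then $d+1\le(m+k)r$.

For $0\le i<m$, let $x_i$ be the node of $[v,u]$ at distance $ir$ from $v$. The strong nodes $b(x_i)$ lie in disjoint ranges of levels, so they are distinct. They belong to $\mathcal A$ and have levels less than $|u|$, so they belong to $S$. Thus
$$T=[v,u)\cup\bigcup_{i<m}[x_i,b(x_i)]$$
is contained in $S$ and has $u\in\partial T$. It contains $m$ strong nodes, and $|T|+1\le(2m+k)r$. Hence
$$\operatorname{cap}_v(S)\ge w(T)(1\wedge w_u)\ge e^{2mr\lambda-(2m+k)r\lambda}=e^{-kr\lambda}.$$
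So $\Gamma\le\max(eN,e^{kr\lambda})=n^{O(1)}$ for both move sets. Apply (15).

### Part (d): analytic functions satisfy (3)

Let $I_u$ be the dyadic interval of $u$, and write $\theta_u(f)=n^{-1/2}\sum_i\psi_u(i/n)f(i/n)$. Pairing grid points in the two halves of $I_u$ gives

$$|\theta_u(f)|\le\sqrt n\,2^{-3|u|/2}\sup_{I_u}|f'|. \tag{17}$$

Fix a degree $d\ge1$ and an integer $r_0$ with $2^{r_0}>d$. We claim that there is $c_d>0$ such that, for every polynomial $\Phi$ of degree at most $d$ and every $v$ with $|v|+r_0\le L$,

$$\max_{u\in V_v,\ |u|<|v|+r_0}|\theta_u(\Phi)|\ge c_d\sqrt n\,2^{-3|v|/2}\sup_{I_v}|\Phi'|. \tag{18}$$

To see this, rescale $I_v$ to $[0,1]$. It carries $m=n2^{-|v|}\ge2^{r_0}$ grid points. Consider the seminorm
$$\|\Phi\|_m=\max_{|u|<r_0}\Bigl|m^{-1}\sum_{i=1}^m\psi_u(i/m)\Phi(i/m)\Bigr|.$$
If it vanishes, $\Phi$ has the same average on $2^{r_0}$ disjoint blocks. It then takes that value more than $d$ times, so it is constant.

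The same argument applies to the limiting seminorm as $m\to\infty$, which is defined by integrals. So all these seminorms are norms on the finite-dimensional space of polynomials of degree at most $d$ modulo constants. They converge uniformly on its unit sphere. Hence $\|\Phi\|_m\ge c_d\sup|\Phi'|$ uniformly in $m$, and scaling back gives (18).

Now let $f_0$ be analytic and nonconstant; the constant case is trivial. By compactness, there is $d$ such that $\max_{1\le j\le d}|f_0^{(j)}|$ is bounded away from zero on $[0,1]$.

Let $\ell=2^{-|v|}$, and let $\Phi$ be the degree-$d$ Taylor polynomial of $f_0$ at the left endpoint of $I_v$. Equivalence of norms and Taylor's theorem give
$$\sup_{I_v}|\Phi'|\gtrsim\ell^{d-1},\qquad\sup_{I_v}|(f_0-\Phi)'|\lesssim\ell^d.$$
Apply (18) to $\Phi$ and (17) to $f_0-\Phi$. There is a constant $l_0$ such that, for $l_0\le|v|\le L-r_0$,
$$M_v\ge\tfrac12c_d\sqrt n\,\ell^{3/2}\sup_{I_v}|f_0'|.$$

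Choose $r_1\ge r_0$ with $2^{-3r_1/2}\le c_d/4$. By (17), $M_u\le M_v/2$ whenever $|v|\ge l_0$ and $u\in V_v$ is at distance $r_1$ from $v$. Since $M$ is nonincreasing down each branch, (3) holds for all $v$ with $r=l_0+r_1$. This constant does not depend on $n$ or $L$. ∎
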